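# Sharp Bounds on the Dimension Jump at the Synchronization Transition of Time-Delayed Bernoulli Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attractor of $N$ identical Bernoulli maps with time-delayed coupling is studied near the onset of complete synchronization. We prove that its box, Hausdorff, information and correlation dimensions are all discontinuous there. This holds for every strongly connected graph, every delay and every slope, outside a set of coupling strengths of Hausdorff dimension zero. The jump is at least the number of transversal Lyapunov exponents that change sign, and this bound is attained. The Kaplan-Yorke formula can overestimate the jump by an arbitrarily large factor, because the differences between the units receive at most $\log N$ of entropy per step from the synchronous motion.

## I. Introduction

Identical chaotic units can lock onto a single trajectory when they are coupled [1]. The loss of this synchronization has been studied for maps with instantaneous and with delayed coupling [2,3]. A delay enlarges the state space, so the attractors on both sides of the transition can have high dimension.

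Such dimensions are usually estimated from the Lyapunov exponents by the Kaplan-Yorke (KY) formula [4]. The formula is a theorem for SRB measures on surfaces and for certain random maps [5]. It fails for uncoupled and for some unidirectionally coupled systems [6]. A network of identical units is not a generic system, since it has an invariant synchronization manifold (SM).

Zeeb et al. [7] observed that the transversal exponents must be left out of the KY formula when the motion lies on the SM. They concluded that the KY dimension jumps at the transition, and predicted a jump for every other notion of dimension. This prediction rested on the KY conjecture and on numerical correlation dimensions. To our knowledge it has not been proved.

In this article we prove it for their Bernoulli networks and bound the jump from both sides. For large all-to-all networks the jump is exactly $N-1$. For two mutually coupled units with delay $\tau$, it can be arbitrarily close to $1$ while the KY formula gives $\tau+1$. The KY value adopted in [7] for the desynchronized phase is therefore wrong on an open set of parameters.

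Our orbit counts use the complexity and growth arguments developed for piecewise affine maps [8]. The stable directions lead to a problem about overlapping self-affine sets. Related dimension formulas are known on the line [9–11], and for product measures with real diagonal matrices [12]. We need complex eigenvalues and dependent digits, so the required estimate is proved in full. It uses the anisotropic cells of Rapaport [12], the variance summation of Kittle and Kogler [13], and Austin's weak Pinsker theorem [14]. The use of Bernoulli factors to bound slices goes back to Wu [15].

## II. Discontinuous attractor dimension

The network is

$$x^j_{t+1}=(1-\epsilon)f(x^j_t)+\epsilon\sum_{k=1}^N G_{jk}f(x^k_{t-\tau}),\qquad f(x)=ax \bmod 1, \tag{1}$$

with $a>1$, $0<\epsilon\le1$ and $\tau\ge1$. The matrix $G$ is nonnegative and irreducible, with row sums one. Its left eigenvector for the eigenvalue $1$ is $\pi$, normalized by $\pi\cdot\mathbf 1=1$.

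Put $b=a(1-\epsilon)$, $c=a\epsilon$ and $y^j_t=f(x^j_t)$. Then $y_{t+1}=by_t+cGy_{t-\tau}-d_{t+1}$, where the *digit* $d_{t+1}=\lfloor by_t+cGy_{t-\tau}\rfloor$ is an integer vector. The state $Y_t=(y_t,\dots,y_{t-\tau})$ lies in $Q=[0,1)^m$ with $m=N(\tau+1)$, and obeys

$$Y_t=AY_{t-1}-Bd_t \tag{2}$$

with constant matrices $A$ and $B$. Since $ax_t=y_t+d_t$, the $x$-state differs from $Y_t$ by a scaling and one of finitely many translations. All dimension bounds below therefore hold in both sets of variables.

The state space is the sum of two $A$-invariant subspaces. In the longitudinal space $E_\parallel$, which contains the SM, all $y_s$ are multiples of $\mathbf 1$. In the transversal space $E_\perp$, all $\pi\cdot y_s$ vanish. The Lyapunov exponents are $\lambda=\log|z|$, where

$$z^\tau(z-b)=c\gamma \tag{3}$$

and $\gamma$ runs over the eigenvalues of $G$. The longitudinal exponents belong to $\gamma=1$, for which there is always a real root $z>1$.

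We assume that $A$ is hyperbolic, meaning that no exponent is zero. This excludes finitely many $\epsilon$ (Lemma 3). Let $E_u$ and $E_s$ be the unstable and stable spaces, and write $P_\parallel,P_\perp,P_u,P_s$ for the projectors. The numbers of positive exponents are $n_\parallel$ and $n_\perp$, and their sums are $\Lambda_\parallel$ and $\Lambda_\perp$. Put $n_u=n_\parallel+n_\perp$ and $\Lambda=\Lambda_\parallel+\Lambda_\perp$.

For $\beta\ge0$ define

$$\Phi(\beta)=\inf_{\alpha>0}\Big[\frac\beta\alpha+\sum_\lambda\Big(1+\frac\lambda\alpha\Big)^+\Big]. \tag{4}$$

The bracket is convex and piecewise linear in $1/\alpha$. Its infimum is $n_u$ plus the fractional number of stable directions that the budget $\Lambda+\beta$ pays for, at the price $|\lambda|$ each, cheapest first. Thus $\Phi(0)=D_{KY}$. Restricting the sum to one part of the spectrum defines $\Phi_\parallel$ and $\Phi_\perp$. We write $D^\parallel_{KY}=\Phi_\parallel(0)$.

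Let $Y_0$ have a bounded density. Any weak limit point $\mu$ of the time averages of the law of $Y_t$ is called a *natural measure*. Every physical measure is natural, as one sees by starting uniformly on its basin. Let $\overline D$ be the upper box dimension of the support of $\mu$, and let

$$\underline D=\liminf_{r\to0}\frac{\log\sup_Y\mu(\text{ball of radius }r\text{ about }Y)}{\log r}.$$

The Hausdorff dimension and all Rényi dimensions of order $q\ge0$ lie between $\underline D$ and $\overline D$. This includes the information and correlation dimensions.

**Theorem 1.** Fix $a$, $\tau$ and $G$. All $\epsilon$ outside a set of Hausdorff dimension zero, and all $\epsilon$ with $c>1+b$, are *regular* in the sense of Sec. IV. For regular $\epsilon$ the following hold.

(a) Every natural measure satisfies $\underline D\ge D^\parallel_{KY}+n_\perp$.

(b) If $n_\perp=0$, the states that converge to the SM have positive volume. Every natural measure generated by such states satisfies $\underline D=\overline D=D^\parallel_{KY}$.

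**Theorem 2.** For regular and nonregular $\epsilon$ alike, every natural measure satisfies

$$\overline D\le\min\{D_{KY},\ \Phi_\parallel(\Lambda_\perp)+\Phi_\perp(\log N)\}.$$

Now let a control parameter cross a point at which $n_\perp$ changes from $0$ to $n_c\ge1$. Choose any of the dimensions above, and subtract its value for the synchronized attractor from its value for a natural measure on the other side. Let $\Delta D$ be any limit of this difference as the transition is approached through regular parameters.

At the transition $\Lambda_\perp$ tends to zero. The function $\Phi_\parallel$ is continuous in $\beta$ and in the parameters, because $\Lambda_\parallel>0$ keeps the optimal $\alpha$ away from zero. The functions $\Phi$ and $\Phi_\perp$ are upper semicontinuous. The two theorems therefore give

$$\boxed{\,n_c\le\Delta D\le\min\{D_{KY}-D^\parallel_{KY},\ \Phi_\perp(\log N)\}\,} \tag{5}$$

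with the right side evaluated at the transition.

## III. Counting orbits

A *word* is a finite sequence of consecutive digits of an orbit. The letter $C$ denotes constants that may change from line to line. We need word counts for a slightly more general recursion,

$$Z_t=AZ_{t-1}-B\lfloor F_{j_t}Z_{t-1}\rfloor. \tag{6}$$

Here $A$ is hyperbolic, $F_1,\dots,F_N$ are linear maps into $\mathbb R^N$, and the sequence $(j_t)$ is prescribed. Only orbits in a fixed compact set are considered.

**Lemma 1.** The following hold uniformly in $(j_t)$.

(a) For each $L$ there is $\delta>0$ such that a set of diameter at most $\delta$ produces at most $CL^m$ words of length $L$. The constant $C$ is independent of $L$.

(b) The states with $A^nP_uZ_0$ in a given unit ball produce at most $e^{o(n)}$ words of length $n$.

(c) There are at most $e^{n\Lambda+o(n)}$ words of length $n$, where $\Lambda$ is the sum of the positive exponents of $A$.

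*Proof.* (a) Start at $Z+\zeta$. Given the first $t-1$ digits, the argument of the next floor is $w+F_{j_t}A^{t-1}\zeta$, with $w$ in a finite set. For small $\zeta$, the floor depends only on $w$ and on the signs of the components of $F_{j_t}A^{t-1}\zeta$. So the word is determined by the signs of $NL$ linear forms, which have $O(L^m)$ sign patterns. Compactness gives a uniform $\delta$.

(b) By hyperbolicity, these states fall into $C_\delta$ classes within which $|A^t(Z_0-Z_0')|\le\delta$ for all $0\le t\le n$. Orbits of one class stay within distance $\delta$ as long as their digits agree. Hence there are at most $C_\delta(CL^m)^{\lceil n/L\rceil}$ words, and $L$ is arbitrary.

(c) The possible values of $A^nP_uZ_0$ are covered by $Ce^{n\Lambda}$ unit balls. ∎

Two further counts follow.

First, $P_\parallel Bd=(\pi\cdot d)B\mathbf 1$. By (2), the numbers $\pi\cdot d_1,\dots,\pi\cdot d_n$ determine $A^nP_uP_\parallel Y_0$ up to a bounded error. The transversal part of $A^nP_uY_0$ lies in one of $Ce^{n\Lambda_\perp}$ unit balls. Lemma 1(b) gives

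$$\#\{\text{words with prescribed }\pi\cdot d_1,\dots,\pi\cdot d_n\}\le e^{n\Lambda_\perp+o(n)}. \tag{7}$$

Second, let $w=by_t+cGy_{t-\tau}$, and let $w^j$ be the component with the smallest fractional part. Then

$$\lfloor w-w^j\mathbf 1\rfloor=\lfloor w\rfloor-\lfloor w^j\rfloor\mathbf 1 .$$

The vector $w-w^j\mathbf 1$ is a linear function of $P_\perp Y_t$ alone, and $P_\perp B\mathbf 1=0$. Hence $P_\perp Y_t$ obeys a closed recursion of the form (6) on $E_\perp$. The longitudinal motion enters only through the index $j$, which has $N$ values. Summing Lemma 1(c) over the index sequences gives

$$\#\{(P_\perp Bd_1,\dots,P_\perp Bd_n)\}\le N^ne^{n\Lambda_\perp+o(n)}. \tag{8}$$

*Proof of Theorem 2.* Let $P'$ be the identity, $P_\parallel$ or $P_\perp$. Let $\Lambda'$ and $\Phi'$ refer to the corresponding spectrum. Suppose that there are at most $e^{n(\Lambda'+\beta)+o(n)}$ projected words $(P'Bd_1,\dots,P'Bd_n)$.

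For all $t\ge n$, the point $P'P_sY_t$ lies in one of that many fixed translates of $A^nP'P_sQ$. The singular values of $A^n$ have the exponential growth rates $\lambda$. So each translate is covered by

$$e^{o(n)}\prod_{\lambda<0}\max(1,e^{n(\lambda+\alpha)})$$

closed balls of radius $e^{-n\alpha}$. Each unstable direction contributes another factor $Ce^{n\alpha}$. In total,

$$\exp\Big(n\Big[\beta+\sum_\lambda(\lambda+\alpha)^+\Big]+o(n)\Big)$$

balls cover $P'\operatorname{supp}\mu$. Its upper box dimension is thus at most $\Phi'(\beta)$.

By Lemma 1(c) we may take $\beta=0$ for the identity and $\beta=\Lambda_\perp$ for $P_\parallel$. By (8) we may take $\beta=\log N$ for $P_\perp$. Upper box dimension is subadditive under products, so the theorem follows. ∎

**Lemma 2.** If $Y_0$ has a bounded density, then for all $t$ and all Borel sets $S\subset Q$,

$$\Pr(Y_t\in S)\le C\sup_Z\operatorname{vol}_{n_u}\big(S\cap(Z+E_u)\big).$$

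*Proof.* It suffices to push forward the volume on one slice $Q\cap(Z+E_u)$. Fix a large $L$, take $\delta$ from Lemma 1(a), and put $\vartheta=\|(A|_{E_u})^{-L}\|$.

Cut the slice by a grid of cubes of diameter $\delta$. Every $L$ steps, split each piece according to its word, map the parts forward, and cut them by the grid again. The pieces are convex subsets of translates of $E_u$. After $kL$ steps, each piece carries $e^{-kL\Lambda}$ times its own volume. Let $N_k$ be the number of pieces.

Call a piece thin if it lies in a slab of width $\vartheta\delta$. The grid cubes that meet the image of one part pull back into the $\vartheta\delta$-neighbourhood of the piece. For a thin piece, this neighbourhood has volume $O(\vartheta\delta^{n_u})$. A thin piece therefore has at most $CL^m\vartheta e^{L\Lambda}$ successors, with $C$ independent of $L$ and $\delta$. Fix $L$ so that this number is at most $e^{L\Lambda}/2$.

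By convexity, the volumes of the other pieces are bounded below. The total volume is $O(e^{kL\Lambda})$, and each piece has boundedly many successors. Hence

$$N_{k+1}\le\tfrac12e^{L\Lambda}N_k+Ce^{kL\Lambda}.$$

This gives $N_k\le Ce^{kL\Lambda}$, which proves the claim at the times $kL$. The intermediate steps only change the constant, since there are finitely many digits. ∎

Apply Lemma 2 at time $t-n$. For any word of length $n$ and any ball of radius $r$,

$$\Pr(\text{the last }n\text{ digits form this word and }Y_t\text{ lies in this ball})\le Ce^{-n\Lambda}r^{n_u}. \tag{9}$$

*Proof of Theorem 1(b), given (a).* Apply Lemma 2 to a single unit, which describes the motion on the SM. The unstable eigenvector $(z^\tau,\dots,z,1)$ with real $z>1$ has a nonzero first component. Hence $y_t$ lies within $t^{-2}$ of an integer with probability $O(t^{-2})$.

By the Borel-Cantelli lemma, almost every synchronous orbit keeps a distance of order $t^{-2}$ from the discontinuities. If $n_\perp=0$, a sufficiently small perturbation in $E_\perp$ decays exponentially and never changes a digit. Fubini's theorem gives a set of synchronizing states of positive volume.

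A natural measure generated by synchronizing states is supported on the SM. The covering argument with $P'=P_\parallel$ and $\beta=\Lambda_\perp=0$ gives $\overline D\le D^\parallel_{KY}$. Part (a) supplies the matching lower bound. ∎

## IV. Stable longitudinal directions

It remains to show that the stable longitudinal directions hold their full KY dimension, even when the units are desynchronized.

Let $\mathcal D$ be the finite set of numbers $\pi\cdot d$ with $d\in\{0,\dots,\lceil a\rceil-1\}^N$. We call $\epsilon$ *regular* if every longitudinal root $z$ with $|z|<1$ satisfies three conditions:

- It is simple.
- If it is not real, then $z/|z|$ is not a root of unity.
- There is $K$ such that, for all large $n$ and every nonzero polynomial $P$ of degree less than $n$ with coefficients in $\mathcal D-\mathcal D$,

$$|P(z)|\ge e^{-Kn}. \tag{10}$$

If $c>1+b$, there are no such roots and $\epsilon$ is regular.

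**Lemma 3.** For fixed $a$, $\tau$ and $G$, the nonregular $\epsilon$ form a set of Hausdorff dimension zero. Only finitely many $\epsilon$ make $A$ nonhyperbolic.

*Proof.* A root of (3) with $0<|z|\le1$ determines

$$\epsilon=R_\gamma(z)=\frac{z^\tau(a-z)}{a(z^\tau-\gamma)}.$$

The only zero of $R_\gamma$ in $\mathbb C\setminus\{0\}$ is $a$. Suppose that $R_\gamma$ were real at infinitely many points of the unit circle, or of a nonreal line through the origin. Reflection would then make the mirror image of $a$ a second zero, which is impossible.

This proves the last claim. It also shows that the second condition fails for only countably many $\epsilon$. Multiple roots are critical points of $R_1$ and are finite in number.

For (10) we argue in the manner of [9]. Fix $\rho<1$ and write $P=z^jP_0$ with $P_0(0)\ne0$. The polynomials $P_0$ are uniformly bounded on compact subsets of the unit disc, and $|P_0(0)|$ is bounded below. By Jensen's formula, each has at most $C_\rho$ zeros $\zeta$ in $|\zeta|\le(1+\rho)/2$. Dividing out their Blaschke factors and using Harnack's inequality gives

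$$|P_0(z)|\ge C_\rho^{-1}\prod|z-\zeta|\qquad(|z|\le\rho).$$

Thus, if (10) fails at $0<|z|\le\rho$, then for every $k$ and infinitely many $n$ the point $z$ lies within $e^{-kn}$ of one of $C_\rho|\mathcal D|^{2n}$ zeros. These points have Hausdorff dimension at most $2\log|\mathcal D|/k$ for every $k$, hence zero. The same is true of their image under $R_1$. ∎

Fix a regular $\epsilon$ for which stable longitudinal roots exist. Then $b>0$. Roots of equal modulus are equidistant from $b$, so they are complex conjugates. We can therefore write

$$E_\parallel\cap E_s=\mathcal E_1\oplus\dots\oplus\mathcal E_p ,$$

where each $\mathcal E_i$ is $\mathbb R$ or $\mathbb C$. On $\mathcal E_i$ the matrix $A$ is multiplication by $z_i$, and the rates $\alpha_i=-\log|z_i|$ increase strictly with $i$. We use the Euclidean structure of this direct sum.

Read the digits backward in time, and put $\omega_k=\pi\cdot d_{t-k}$. By (2),

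$$P_\parallel P_sY_t=X_n+A^nP_\parallel P_sY_{t-n},\qquad X_n=\sum_{k=0}^{n-1}\omega_kA^kv, \tag{11}$$

where $v=-P_sB\mathbf 1$. All components of $v$ in the $\mathcal E_i$ are nonzero, because $B\mathbf 1$ is a cyclic vector of the companion matrix $A|_{E_\parallel}$.

In the next two lemmas, everything is projected to an initial sum $\mathcal E=\mathcal E_1\oplus\dots\oplus\mathcal E_j$. Put $\chi=-\log|\det A|_{\mathcal E}|$, and call $[Z]_n=\lfloor A^{-n}Z\rfloor$ the *cell* of $Z$ at level $n$.

We write $H$ for Shannon entropy. If two variables determine each other up to boundedly many possibilities, their entropies differ by $O(1)$. This applies when a grid is translated or a vector is split into orthogonal components.

**Lemma 4.** For every stationary ergodic process $(\omega_k)$ in $\mathcal D$ with entropy rate $h$,

$$\liminf_{n\to\infty}\frac1nH([X_n]_n)\ge\min(h,\chi).$$

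*Proof.* **Step 1: finite memory.** Assume $h>0$ and fix $\delta>0$. Austin's theorem [14] states that every ergodic automorphism of an atomless standard probability space is isomorphic to the product of a Bernoulli shift and an automorphism of entropy less than $\delta$.

So $\omega$ is a stationary function of an i.i.d. sequence $\xi$ with $H(\xi_0)<\infty$ and of an independent point $\eta$ in an ergodic system $T$ of entropy less than $\delta$. Approximating this function and relabelling $\xi$, we obtain

$$\omega'_k=\phi(\xi_k,\dots,\xi_{k+\ell},T^k\eta)\in\mathcal D,\qquad H(\omega_0-\omega_0')<\delta .$$

Replacing $\omega$ by $\omega'$ changes $H([X_n]_n)$ by at most $n\delta+O(1)$. The entropy rate $h'$ of $\omega'$ given $\eta$ is at least $h-2\delta$. It therefore suffices to treat $\omega'$, conditionally on $\eta$, with $h'$ in place of $h$. We drop the prime on $\omega$.

**Step 2: the induction.** A *field* is a measurable family of subspaces of $\mathcal E$ with $F(\eta)=AF(T\eta)$. It is *split* if it is the sum of its intersections with the $\mathcal E_i$. For a split field, let $\Pi_F$ be the orthogonal projector onto $F(\eta)$. Then $\Pi_{F(\eta)}A=A\Pi_{F(T\eta)}$. Put

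$$\chi(F)=\sum_i\alpha_i\dim(F\cap\mathcal E_i),\qquad s_n(F)=H([\Pi_FX_n]_n\mid\eta).$$

By ergodicity, $\chi(F)$ is a constant.

The symbols $\xi_k$ with $k<n+\ell$, together with $\eta$, determine $X_n$. Only $\ell$ of these symbols affect later digits. Conditioning on all of them shows that, for any function $U$ of $(X_n,\eta)$,

$$H([\Pi_FX_{n+k}]_{n+k}\mid U,\eta)\ge s_k(F)-O(1). \tag{12}$$

Hence $s_{n+k}\ge s_n+s_k-O(1)$, and $s(F)=\lim s_n(F)/n$ exists.

We prove $s(F)\ge\min(h',\chi(F))$ for all split fields by induction on $\dim F$. The case $F=\mathcal E$ is the lemma. We may assume that $F\ne0$ and $s(F)<h'$.

**Step 3: missing entropy produces variance.** The field $F$ contains either some $\mathcal E_i$ or a line in a complex $\mathcal E_i$. Such a line is uniformly distributed, since its law is invariant under an irrational rotation.

Apply (10). In the case of a line, also take a union bound over the $|\mathcal D|^{2n}$ pairs of digit sequences. For some integer $K$, and with probability tending to one over $\eta$, the cell $[\Pi_FX_n]_{Kn}$ determines $\omega_0,\dots,\omega_{n-1}$. Thus

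$$H([\Pi_FX_n]_{Kn}\mid\eta)-s_n(F)\ge n(h'-s(F))-o(n). \tag{13}$$

For a block $J=[q,q+n)$ put $Z_J=\Pi_F\sum_{k\in J}\omega_kA^kv$. Its *inner symbols* are the $\xi_k$ with $q+\ell\le k<q+n$. They affect only digits in $J$. Let $\mathcal G_J$ consist of $\eta$ and all other symbols. Conditioning on $\mathcal G_J$ instead of $\eta$ changes the entropies of cells of $Z_J$ by $O(1)$.

Let $\theta$ be independent and uniform on the unit cube. Define $\Gamma(J,u)$ as the covariance matrix of $A^{-u}Z_J$, given $\mathcal G_J$, $\theta$ and the shifted cell $\lfloor A^{-u}Z_J+\theta\rfloor$. These matrices are uniformly bounded.

Take $J=[0,n)$, and let $e(u)$ be the entropy of the shifted cell given $\mathcal G_J$ and $\theta$. The increments of $e$ are bounded above. By (13), there is a constant $c_1>0$ such that for every large $n$ some $u\in[n+\sqrt n,Kn]$ has $e(u+1)-e(u)\ge c_1$.

This increment is at most the conditional entropy of an independently shifted cell at level $u+1$, given its shift and the data defining $\Gamma(J,u)$. That cell has boundedly many possible values. Two conditionally independent copies of $Z_J$ give different values with probability $O(\sqrt{\operatorname{tr}\Gamma(J,u)})$. Fano's inequality therefore yields

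$$\mathbb E\operatorname{tr}\Gamma(J,u)\ge c_0>0,$$

with $c_0$ independent of $n$.

By stationarity we may move this block to $[-u,n-u)$ and observe it at level $0$. Taking $n$ along a rapidly growing sequence gives disjoint blocks $J_1,J_2,\dots$ on the negative axis, with gaps that exceed $\ell$ and tend to infinity. Use an independent $\theta$ for each block. The matrices $\Gamma_j=\Gamma(J_j,0)$ are then independent given $\eta$, and $\mathbb E\operatorname{tr}\Gamma_j\ge c_0$.

**Step 4: directions of unbounded variance.** Consider

$$W=\Big\{w:\sum_jw^{\mathsf T}\Gamma_jw<\infty\Big\}.$$

By the zero-one law, this subspace is a function of $\eta$. Its orthogonal complement $V_0(\eta)$ lies in $F(\eta)$. It is nonzero with positive probability, because $\mathbb E\limsup\operatorname{tr}\Gamma_j\ge c_0$.

For $w\in V_0$ and any $j_0$,

$$w^{\mathsf T}\Big(I+\sum_{j=j_0}^{j_1}\Gamma_j\Big)^{-1}w\to0\qquad(j_1\to\infty). \tag{14}$$

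Indeed, the vectors $w'=(I+\sum\Gamma_j)^{-1}w$ satisfy $w'^{\mathsf T}(I+\sum\Gamma_j)w'\le|w|^2$. Their limit points thus lie in $W$ and are orthogonal to $w$.

The span $\tilde V(\eta)=\sum_{s\in\mathbb Z}A^sV_0(T^s\eta)$ is a nonzero field inside $F$. By Poincaré recurrence, $A^{-k}\tilde V(\eta)=\tilde V(T^k\eta)$ tends to $\tilde V(\eta)$ along a subsequence. For $w\ne0$, the directions of $A^{-k}w$ accumulate in a single $\mathcal E_i$, since the $\alpha_i$ are distinct.

Hence, for some fixed $i$, the intersection $V=\tilde V\cap\mathcal E_i$ is a nonzero split field. Its orthogonal complement $F'$ in $F$ is also a split field.

Let $\Omega_S$ be the event that $V\subset\sum_{|s|\le S}A^sV_0(T^s\eta)$. Its probability tends to one as $S\to\infty$. For each $|s|\le S$, take the translated blocks $J_j+s$, observed at level $s$, with $j$ in a long finite range. Choose disjoint ranges for different $s$, far enough out that all gaps exceed $\ell$ and all blocks lie on the negative axis.

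Let $\mathcal H$ consist of $\eta$, the symbols not inner to any of these blocks, the shifts $\theta$, and the observed cells. Given $\mathcal H$, the vectors $Z_{J_j+s}$ are independent. Each is confined to a set of diameter at most $C_S$. Let $\Sigma$ be their total conditional covariance.

Apply (14) to each $s$, and use the triangle inequality for the norm defined by $(I+\Sigma)^{-1}$. It follows that the ranges can be chosen to make

$$\mathbb E\big[1_{\Omega_S}\operatorname{tr}\Pi_V(I+\Sigma)^{-1}\big] \tag{15}$$

arbitrarily small, with $C_S$ unchanged.

**Step 5: variance produces entropy.** Reveal in turn $[\Pi_FX_L]_{L-k}$, $[\Pi_{F'}X_L]_L$ and $[\Pi_VX_L]_L$. The chain rule and (12) give

$$s_L(F)\ge s_{L-k}(F)+s_k(F')+H\big([\Pi_VX_L]_L\,\big|\,[\Pi_{F'}X_L]_L,[\Pi_VX_L]_{L-k},\eta\big)-O(1). \tag{16}$$

Shift the indices by $L$, so that $A^{-L}\Pi_FX_L$ becomes $Z=Z_{[-L,0)}$. For large $L$, the interval $[-L,0)$ contains all blocks chosen in Step 4.

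Let $M$ equal $e^{-k\alpha_i}$ on $V$ and the identity on $V^\perp$. The last entropy in (16) can only decrease under conditioning on $\mathcal H$. For each value of $\mathcal H$, it is then nonnegative and at least $H(\lfloor Z\rfloor)-H(\lfloor MZ\rfloor)-O(1)$.

Given $\mathcal H$, the vector $Z$ is a constant plus independent summands of diameter at most $C_S$. Its characteristic function satisfies

$$|\varphi(w)|\le\exp(-c_2w^{\mathsf T}\Sigma w)\qquad(|w|\le1/C_S)$$

with an absolute constant $c_2>0$. Esseen's inequality [16] bounds the probability of any unit cube by a constant times the integral of $|\varphi|$ over this ball. This gives the first of the bounds

$$H(\lfloor Z\rfloor)\ge\tfrac12\log\det(I+\Sigma)-O_S(1),\qquad H(\lfloor MZ\rfloor)\le\tfrac12\log\det(I+M\Sigma M)+O(1).$$

The second holds because Gaussians maximize entropy at given covariance.

Now $I+M\Sigma M=M(M^{-2}+\Sigma)M$ and $M^{-2}\le I+e^{2k\alpha_i}\Pi_V$. By concavity of $\log\det$, the difference of the two entropies is at least

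$$k\chi(V)-\tfrac12e^{2k\alpha_i}\operatorname{tr}\Pi_V(I+\Sigma)^{-1}-O_S(1).$$

For fixed $S$ and $k$, make (15) smaller than $e^{-2k\alpha_i}$. Summing (16) over $L=k,2k,\dots$ gives

$$s(F)\ge s_k(F')/k+\Pr(\Omega_S)\chi(V)-O_S(1)/k .$$

Let $k\to\infty$ and then $S\to\infty$. By the induction hypothesis,

$$s(F)\ge s(F')+\chi(V)\ge\min(h',\chi(F'))+\chi(V)\ge\min(h',\chi(F)).\qquad∎$$

Lemma 4 concerns averages. The correlation dimension requires a bound for every cell, which we obtain by applying the lemma to the most crowded one.

**Lemma 5.** Fix a bounded set $U\subset\mathcal E$. Uniformly in $Z$, the number of words of length $n$ with $X_n\in Z+A^nU$ is at most

$$\exp\big(n[\Lambda-\min(\Lambda_\parallel,\chi)]+o(n)\big).$$

*Proof.* Let $\sigma$ be the upper exponential growth rate of the maximal count. For each $n$, choose a word uniformly from a maximizing set.

Consider a subword of length $L$ and its own sum $X_L$. Given all digits with smaller index $k$, the cell $[X_L]_L$ has at most $C$ possible values, with $C$ independent of $L$ and $n$. The conditional entropy of the subword is therefore at most $H(\text{subword}\mid[X_L]_L)+\log C$.

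Apply the chain rule to each of the $L$ parsings into consecutive subwords, and average. Conditional entropy is concave in the law, so we may replace the laws of the subwords by their average over positions. Along a subsequence that realizes $\sigma$, these averages converge for all $L$ to the marginals of a stationary measure $\nu$. This measure charges only words of the network, and

$$L\sigma\le H_\nu(\text{word of length }L)-H_\nu([X_L]_L)+\log C .$$

For an ergodic component of $\nu$, let $h$ and $h_\omega$ be the entropy rates of the digits and of $\omega$. Lemma 1(c) gives $h\le\Lambda$, and (7) gives $h-h_\omega\le\Lambda_\perp$. Hence

$$h-\min(h_\omega,\chi)\le\max(\Lambda_\perp,\Lambda-\chi)=\Lambda-\min(\Lambda_\parallel,\chi).$$

The entropy rate of $\nu$ is the average of $h$ over the components. The entropy $H_\nu([X_L]_L)$ is at least the average of its values on the components. Divide by $L$, and apply Lemma 4 and Fatou's lemma. This gives $\sigma\le\Lambda-\min(\Lambda_\parallel,\chi)$. ∎

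*Proof of Theorem 1(a).* If there are no stable longitudinal roots, then $D^\parallel_{KY}=n_\parallel$ and the claim is (9) with $n=0$.

Otherwise, fix a ball of radius $r$. Put $k_i=\lfloor|\log r|/\alpha_i\rfloor$ and $k_{p+1}=0$. Let $\chi_i$ be the value of $\chi$ for $\mathcal E_1\oplus\dots\oplus\mathcal E_i$, and let $\chi_0=0$. We count the backward words of length $k_1$ that are compatible with $Y_t$ lying in the ball.

Choose the segments $[k_{i+1},k_i)$ in the order $i=p,\dots,1$. For $j\le i$ we have $r\le|z_j|^{k_i}$. By (11), once the previous segments are known, the sum of the $i$-th segment projects into a known translate of $A^{k_i-k_{i+1}}U$ in $\mathcal E_1\oplus\dots\oplus\mathcal E_i$. Here $U$ is a fixed bounded set.

Lemma 5 bounds the number of compatible words by

$$\exp\Big(k_1\Lambda-\sum_i(k_i-k_{i+1})\min(\Lambda_\parallel,\chi_i)+o(|\log r|)\Big).$$

Multiply by (9) and sum by parts. For all $t\ge k_1$, the probability of the ball is at most $r^{D-o(1)}$, where

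$$D=n_u+\sum_{i=1}^p\frac{\min(\Lambda_\parallel,\chi_i)-\min(\Lambda_\parallel,\chi_{i-1})}{\alpha_i}.$$

The sum is the number of stable longitudinal directions that the budget $\Lambda_\parallel$ pays for. It equals $D^\parallel_{KY}-n_\parallel$, so $D=D^\parallel_{KY}+n_\perp$. The estimate is uniform in the ball and in $t$. For open balls it passes to every natural measure. ∎

## V. Networks

**All-to-all coupling.** Take $G_{jk}=1/(N-1)$ for $j\ne k$ and $G_{jj}=0$. Assume $1<a\le2$ and $N>6\tau$. This includes the slope $a=3/2$ used in [7].

The transversal polynomial is $z^\tau(z-b)+c/(N-1)$, with multiplicity $N-1$. It vanishes at $z=1$ for

$$\epsilon_c=\Big(1-\frac1a\Big)\frac{N-1}{N}.$$

Near $\epsilon_c$ we have $1<b<2$ and $c<1$. Define $\rho$ by $\rho^\tau=c/(1+b)$. Then

$$b-\rho>1-2^{-1/\tau}\ge\frac1{2\tau},$$

and so $\rho^\tau(b-\rho)>c/(N-1)$. By Rouché's theorem, $\tau$ roots lie in $|z|<\rho$. The remaining root is real and exceeds $1$ exactly when $\epsilon<\epsilon_c$. Thus $\epsilon_c$ is a synchronization transition with $n_c=N-1$.

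All longitudinal roots satisfy $|z|\ge\rho$, and their exponents sum to $\log c<0$. The infimum defining $D^\parallel_{KY}$ is therefore attained at some $\alpha\le-\log\rho$. At this $\alpha$ and at $\epsilon_c$, the transversal exponents contribute exactly $N-1$ to (4). The two sides of (5) coincide, and

$$\Delta D=N-1 \tag{17}$$

for every notion of dimension. The lower bound in (5) is thus sharp. The slope $\Delta D/N\approx1$, found numerically in [7] for the KY dimension at large $N$, holds for the attractor itself.

**Two units with self-feedback.** Take

$$G=\begin{pmatrix}\kappa&1-\kappa\\1-\kappa&\kappa\end{pmatrix},$$

and put $g=c(2\kappa-1)$. Assume $0<b<1$ and $c>1/(1-b)$. Then $c>1+b$, so $\epsilon$ is regular and the synchronized attractor has dimension $\tau+1$.

The transversal roots solve $z^\tau(z-b)=g$. For $|z|\ge1$, the left side has modulus at least $1-b$, with equality only at $z=1$. Hence the SM is stable for $|g|<1-b$. At $g=1-b$, a single real root crosses the unit circle.

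All exponents together sum to $\log(cg)$, which is positive for $g\ge1-b$. The KY formula therefore assigns the full dimension $2(\tau+1)$ to the desynchronized attractor, and predicts a jump of $\tau+1$.

The transversal exponents sum to $\log g$. For $g<1$, each of them is at least $-\alpha$, where $\alpha=\tau^{-1}\log[(1+b)/g]$. Inserting this $\alpha$ into $\Phi_\perp(\log2)$ and using $\Phi_\parallel\le\tau+1$, Theorem 2 gives

$$\overline D\le2(\tau+1)-\tau\,\frac{\log[1/(2g)]}{\log[(1+b)/g]}. \tag{18}$$

For $b>1/2$, the KY formula thus fails throughout $1-b<g<1/2$, apart from the nonhyperbolic values that we have excluded. The error is at least proportional to the delay. These are open conditions on $(a,\epsilon,\kappa)$, and the coupling is symmetric and bidirectional.

At the transition, (5) gives

$$1\le\Delta D\le1+\tau\,\frac{\log(2+2b)}{\log[(1+b)/(1-b)]}. \tag{19}$$

For example, $a=5$ and $\epsilon=0.85$ give the threshold $\kappa_c=9/17$ and $\Delta D<1+0.65\,\tau$.

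For fixed $\tau$, let $b\to1$ while keeping $c>1/(1-b)$. The true jump then tends to $1$, whereas the KY jump stays at $\tau+1$. Their ratio can therefore be arbitrarily large.

## VI. Summary and discussion

In time-delayed Bernoulli networks, the discontinuity predicted in [7] is a property of the attractor itself. On the synchronized side, all the usual dimensions equal the KY dimension of the SM. Each transversal exponent that becomes positive raises them by at least one.

The KY formula lets the stable transversal directions absorb entropy produced anywhere in the network. In identical Bernoulli units, the common motion affects the differences only by selecting one of $N$ branches at each step. This limits the transfer and explains the failure in (18), although the network has no unidirectional coupling of the kind studied in [6].

Some questions remain open. The exact jump is not determined when the two sides of (5) differ. Theorem 1 excludes a zero-dimensional set of couplings, and it does not rule out desynchronized attractors that coexist with a stable SM. Our proofs also use the constant Jacobian of (2), so they do not cover tent maps or lasers.
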